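\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\S{\mathcal S}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\B{\mathcal B_M}
\def\Bs{\mathcal B_M^\star}
\def\Z{\mathcal Z}
\def\Q{\mathcal Q}

\title[The heat equation with absorption on sectors]{A short proof of well-posedness
and large time behavior for the heat equation with absorption with singular
antisymmetric initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $u_t-\Delta u+|u|^\alpha u=0$, $\alpha>0$, on the sector
$\{x\in\R^N: x_1,\dots,x_m>0\}$, with initial values bounded by a multiple of
$x_1\cdots x_m|x|^{-\gamma-2m}$, $0<\gamma<N$. Mouajria, Tayachi and Weissler proved
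that this problem is globally well-posed, and found the large time behavior for
$\alpha$ equal to, above and below $2/(\gamma+m)$. We give a short, self-contained
proof of these theorems in their full generality. Apart from the classical local
theory for bounded initial values, it uses the maximum principle, one Gaussian
integral and H\"older's inequality.
\end{abstract}

\subjclass[2020]{35K58, 35B40, 35B30, 35C06}
\keywords{Heat equation, absorption, sectorial domains, singular initial values,
asymptotic behavior}
\maketitle

\section{Introduction}

This paper concerns the heat equation with absorption
\begin{equation}\label{eq}
u_t-\Delta u+f(u)=0,\qquad f(u)=|u|^\alpha u,\quad\alpha>0,
\end{equation}
with zero boundary values on the sector
\[
\Omega=\{x\in\R^N:\ x_1>0,\dots,x_m>0\},\qquad 1\le m\le N.
\]
By reflection, this is the problem on $\R^N$ for functions that are odd in each of
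$x_1,\dots,x_m$. Mouajria, Tayachi and Weissler \cite{MTW20} solved it for initial
values as singular as $\partial_1\cdots\partial_m|x|^{-\gamma}$, $0<\gamma<N$, and
described the solutions as $t\to\infty$. Their work builds on the linear theory of
\cite{MTW16} and extends results of \cite{CDEW,CDW,GV} on $\R^N$. For
$\alpha<2/(\gamma+m)$, well-posedness had been obtained by a contraction argument in
\cite{TW}. Our purpose is to give a simpler proof of the well-posedness theorem of
\cite{MTW20}, and of the continuity and asymptotic theorems that accompany it.

We begin with the notation. Throughout, $0<\gamma<N$ and $\sigma=\gamma+m$. Set
\[
P(x)=x_1\cdots x_m,\qquad \psi_\beta(x)=P(x)|x|^{-\beta-2m}\quad(0<\beta<N).
\]
Let $\X$ be the space of measurable functions $\phi$ on $\Omega$ for which
$\|\phi\|_\X=\|\phi/\psi_\gamma\|_\infty$ is finite. Let $\B$ be its closed ball of
radius $M>0$, and $\Bs$ the same ball with the weak$^\star$ topology. Thus
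$\phi_n\to\phi$ in $\Bs$ means that $\int\phi_n\zeta\to\int\phi\zeta$ whenever
$\zeta\psi_\gamma\in L^1(\Omega)$. By density it is enough to test with
$\zeta\in C_c^\infty(\Omega)$. Since $L^1(\Omega)$ is separable, $\Bs$ is compact and
metrizable.

We write $C_0^{b,u}(\Omega)$ for the bounded, uniformly continuous functions on
$\overline\Omega$ that vanish on $\partial\Omega$, and $C_0(\Omega)$ for those that
also tend to $0$ at infinity. A \emph{solution} is a classical solution of \eqref{eq}
in $(0,\infty)\times\Omega$ that is continuous on $(0,\infty)\times\overline\Omega$ and
vanishes for $x\in\partial\Omega$.

The Dirichlet heat semigroup of $\Omega$ is
$E_t\phi(x)=\int_\Omega K_t(x,y)\phi(y)\,dy$, where
\[
K_t(x,y)=G_t(x-y)\prod_{i=1}^m\big(1-e^{-x_iy_i/t}\big),\qquad
G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}.
\]
In particular $0\le K_t(x,y)\le G_t(x-y)$. For bounded $\phi$, the function $E_t\phi$
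is the restriction to $\Omega$ of $G_t\star\widetilde\phi$, where $\widetilde\phi$ is
the extension of $\phi$ that is odd in each of $x_1,\dots,x_m$.

The main theorem is the following (\cite[Theorem 1.2]{MTW20}; we use the numbering of
the arXiv version).

\begin{theorem}\label{exist}
Let $\alpha>0$. There is a constant $C=C(N,m,\gamma)$ such that, for each $u_0\in\X$,
exactly one solution $u\in C((0,\infty),C_0(\Omega))$ satisfies
\begin{enumerate}
\item[(i)] $u(t)\to u_0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$;
\item[(ii)] $\|u(t)\|_\X\le C\|u_0\|_\X$ for all $t>0$.
\end{enumerate}
Uniqueness persists if {\rm(ii)} is weakened to $\sup_{t>0}\|u(t)\|_\X<\infty$.
Moreover, if $v$ is the solution associated with $v_0\in\X$, then for all $t>0$:
\begin{enumerate}
\item[(iii)] $|u(t)-v(t)|\le E_t|u_0-v_0|$;
\item[(iv)] $|u(t,x)|\le C\|u_0\|_\X\,P(x)\,(t+|x|^2)^{-(\gamma+2m)/2}$;
\item[(v)] the map $s\mapsto E_{t-s}f(u(s))$ belongs to $L^1((0,t),C_0(\Omega))$, and
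\begin{equation}\label{duhamel}
u(t)=E_tu_0-\int_0^tE_{t-s}f(u(s))\,ds;
\end{equation}
\item[(vi)] if $|u_0|\le v_0$, then $|u(t)|\le v(t)$.
\end{enumerate}
\end{theorem}

We write $u(t)=\S(t)u_0$. The next result contains \cite[Theorem 1.4]{MTW20}.

\begin{theorem}\label{cont}
Let $\alpha>0$ and $\tau>0$. If $u_{0,n}\to u_0$ in $\Bs$, then
$\S(t)u_{0,n}\to\S(t)u_0$ and $E_tu_{0,n}\to E_tu_0$ in $C_0(\Omega)$, uniformly for
$t\ge\tau$.
\end{theorem}

The proofs rest on one observation: $u_0$ is not too singular for $E_t$ to act on a
slightly higher power $|u_0|^{1+\delta}$. We fix, once and for all,
\begin{equation}\label{delta}
0<\delta<\min\{\alpha,\ (N-\gamma)/\sigma\}.
\end{equation}
The function $E_t|u_0|^{1+\delta}$ controls the error made by truncating $u_0$, which
gives existence and the initial trace together. It also controls the nonlinear term,
as follows.

\begin{proposition}\label{key}
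For all $\alpha>0$, $u_0\in\X$ and $t>0$,
\begin{equation}\label{rem}
|\S(t)u_0-E_tu_0|\le\delta^{-1}(\alpha t)^{\delta/\alpha}\,E_t|u_0|^{1+\delta}.
\end{equation}
\end{proposition}

For small $t$ this inequality yields Theorem \ref{cont}. For large $t$ it shows that
the absorption is negligible when $\alpha>2/\sigma$.

To describe the large time behavior, define the dilations
\[
D_\lambda^a\phi(x)=\lambda^a\phi(\lambda x),\qquad
\Gamma_\lambda^au(t,x)=\lambda^au(\lambda^2t,\lambda x).
\]
The operator $D_\lambda^\sigma$ is an isometry of $\X$, while
$\Gamma_\lambda^{2/\alpha}$ maps solutions to solutions. For $u_0\in\B$ and
$u=\S(\cdot)u_0$, let $\Z(u_0)$ be the set of limits in $\Bs$ of
$D_\lambda^\sigma u_0$ along sequences $\lambda\to\infty$. Let $\Q(u_0)$ be the set of
limits in $C_0(\Omega)$ of $t^{\sigma/2}u(t,\sqrt t\,\cdot)$ along sequences
$t\to\infty$. The next theorem combines Theorems 1.6, 1.7, 1.10 and Corollary 1.8 of
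\cite{MTW20}.

\begin{theorem}\label{super}
Let $\alpha\ge2/\sigma$. Set $\U(t)=\S(t)$ if $\alpha=2/\sigma$, and $\U(t)=E_t$ if
$\alpha>2/\sigma$. Let $u_0\in\B$ and $u=\S(\cdot)u_0$.
\begin{enumerate}
\item[(i)] Suppose $D_\lambda^\sigma u_0\to\varphi$ in $\Bs$ as $\lambda\to\infty$.
Then $\varphi$ is homogeneous of degree $-\sigma$, the function $U=\U(\cdot)\varphi$ is
invariant under every $\Gamma_\lambda^\sigma$, and $\Gamma_\lambda^\sigma u\to U$
uniformly on $[\tau,\infty)\times\overline\Omega$ for each $\tau>0$.
\item[(ii)] $\Q(u_0)=\U(1)\Z(u_0)$, and this set is compact in $C_0(\Omega)$.
\item[(iii)] Some $U_0\in\B\cap C^\infty(\Omega)\cap C_0(\Omega)$ satisfies
$\Q(U_0)=\U(1)\B$.
\end{enumerate}
\end{theorem}

The remaining range of $\alpha$ is covered by \cite[Theorem 1.11]{MTW20}, an analogue
for sectors of a theorem of Gmira and V\'eron \cite{GV}.

\begin{theorem}\label{sub}
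Let $\alpha<2/\sigma$. Let $u_0\in\X$ be nonnegative, with $u_0\ge c_0\psi_\gamma$ for
$|x|\ge R_0$, where $c_0,R_0>0$. Then $u=\S(\cdot)u_0$ satisfies
\[
\lim_{t\to\infty}t^{1/\alpha}u(t,\sqrt t\,x)=g(x)
\]
uniformly on compact subsets of $\overline\Omega$, where $g$ is the self-similar
profile of Proposition \ref{profile}.
\end{theorem}

Several ideas below come from earlier work. Approximating the initial value with the
help of inequality (iii) is the method of \cite[Theorem 8.8]{CDEW} and \cite{MTW20},
and our uniqueness argument is essentially that of \cite{MTW20}. The idea of
interpolating between the linear bound and the bound $(\alpha t)^{-1/\alpha}$, at the
cost of increasing $\gamma$, is also in \cite{MTW20}. Moving a power inside the heat
semigroup is a familiar device for equations with a source term; see \cite{W,RS}. The
use of limit sets of dilations and the construction of $U_0$ follow
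\cite{CDWL,CDW,MTW16}. The rescaling and truncation in Theorem \ref{sub} go back to
Kamin and Peletier \cite{KP}, and are used in \cite{MTW20} as well.

The simplification has four parts.
\begin{itemize}
\item We truncate $u_0$ in height instead of in space. The approximate solutions then
converge at an explicit rate, uniformly down to $t=0$. Neither the $L^p$ theory of
\eqref{eq} nor Kato's inequality is needed.
\item We estimate the nonlinear term by H\"older's inequality before using the geometry
of the sector. One computation, Lemma \ref{gauss}, then replaces the linear theory of
\cite{MTW16} and the four linear results 2.1--2.4 of \cite{MTW20}.
\item Weak$^\star$ continuity is read off from \eqref{rem}. In \cite{MTW20} it requires
compactness of families of solutions and a lemma of \cite{CDW} to identify the initial
trace of the limit.
\item In Theorem \ref{sub}, a one-sided form of (iii) removes the need for the lower
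bounds near the boundary in \cite[Proposition 6.1]{MTW20}, the longest computation of
that paper.
\end{itemize}
The auxiliary upper bound \cite[Proposition 1.5]{MTW20} is not needed, and we do not
discuss it.

Section \ref{s2} proves Theorems \ref{exist} and \ref{cont} and Proposition \ref{key}.
Sections \ref{s3} and \ref{s4} prove Theorems \ref{super} and \ref{sub}. Section
\ref{s5} transfers the results to $\R^N$. The appendix contains the standard facts on
bounded initial values.

\section{Existence and continuous dependence}\label{s2}

We need two lemmas. The first is classical, and is proved in the appendix from the
maximum principle. We write $r_+=\max(r,0)$.

\begin{lemma}\label{bounded}
For each $\phi\in L^\infty(\Omega)$ there is exactly one solution $u(t)=\S(t)\phi$ that
is bounded on bounded time intervals and satisfies $\|u(t)-E_t\phi\|_\infty\to0$ as
$t\to0$. It belongs to $C((0,\infty),C_0^{b,u}(\Omega))$ and satisfies \eqref{duhamel}
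with $u_0=\phi$. For $\phi,\chi\in L^\infty(\Omega)$,
\begin{equation}\label{onesided}
\S(t)\phi-\S(t)\chi\le E_t(\phi-\chi)_+,\qquad |\S(t)\phi|\le(\alpha t)^{-1/\alpha}.
\end{equation}
\end{lemma}

By \eqref{onesided}, $\S(t)$ preserves order and
\begin{equation}\label{contr}
|\S(t)\phi-\S(t)\chi|\le E_t|\phi-\chi|,\qquad |\S(t)\phi|\le E_t|\phi|.
\end{equation}
By uniqueness, $\S(t)$ is odd, $\S(t+s)=\S(t)\S(s)$, and
\begin{equation}\label{scale}
\Gamma_\lambda^{2/\alpha}[\S(\cdot)\phi]=\S(\cdot)D_\lambda^{2/\alpha}\phi.
\end{equation}

The second lemma is the only linear estimate that we require. It also appears as
\cite[Lemma 2.2]{MTW20}, where it is deduced from results of \cite{CDEW,MTW16}. We
prove it by writing $\psi_\beta$ as a superposition of Gaussians.

\begin{lemma}\label{gauss}
For $0<\beta<N$ there is $C=C(N,m,\beta)$ such that
\[
E_t\psi_\beta(x)\le CP(x)(t+|x|^2)^{-(\beta+2m)/2}
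\le C\min\big\{\psi_\beta(x),\ (t+|x|^2)^{-(\beta+m)/2}\big\}.
\]
\end{lemma}

\begin{proof}
The second inequality is clear, since $P(x)\le|x|^m$. For the first, apply
$\partial_1\cdots\partial_m$ to the identity
$G_t\star e^{-r|\cdot|^2}=(1+4rt)^{-N/2}e^{-r|x|^2/(1+4rt)}$. This gives
\[
E_t\big[Pe^{-r|\cdot|^2}\big](x)=(1+4rt)^{-N/2-m}P(x)\,e^{-r|x|^2/(1+4rt)}.
\]
Let $k=\beta/2+m$, so that $\psi_\beta=c_k\int_0^\infty r^{k-1}Pe^{-r|x|^2}dr$ for a
constant $c_k>0$. By Tonelli's theorem and the substitution $\theta=4rt/(1+4rt)$,
\[
E_t\psi_\beta(x)=\frac{c_kP(x)}{(4t)^k}\,J\Big(\frac{|x|^2}{4t}\Big),\qquad
J(z)=\int_0^1\theta^{k-1}(1-\theta)^{\frac{N-\beta}2-1}e^{-\theta z}\,d\theta.
\]
Since $\beta<N$, the function $J$ is bounded on $[0,\infty)$. The integral over
$(0,1/2)$ is at most $Cz^{-k}$, and the integral over $(1/2,1)$ is at most $Ce^{-z/2}$.
Hence $J(z)\le C(1+z)^{-k}$, which proves the lemma.
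\end{proof}

From now on let $\beta=\gamma+\sigma\delta$, so that $\beta<N$ by \eqref{delta}. Since
$\psi_\gamma\le|x|^{-\sigma}$, we have $\psi_\gamma^{1+\delta}\le\psi_\beta$. Therefore
every $u_0\in\B$ satisfies
\begin{equation}\label{power}
|u_0|^{1+\delta}\le C\psi_\beta,\qquad
E_t|u_0|^{1+\delta}\le C\min\big\{\psi_\beta,\ t^{-\sigma(1+\delta)/2}\big\}.
\end{equation}
Here and below, $C$ may also depend on $\alpha$, $\delta$ and $M$, except in (ii) and
(iv).

\begin{proof}[\bf Proof of Theorem \ref{exist} and Proposition \ref{key}]
\textbf{Existence.} Let $u_0\in\B$. Set $T_nr=\max(-n,\min(r,n))$ and
$u_n(t)=\S(t)T_nu_0$. For $\ell\ge n$, both $|T_\ell u_0-T_nu_0|$ and $|u_0-T_nu_0|$ are
at most $n^{-\delta}|u_0|^{1+\delta}$. Hence, by \eqref{contr} and \eqref{power},
\begin{equation}\label{cauchy}
|u_\ell(t)-u_n(t)|\le n^{-\delta}E_t|u_0|^{1+\delta}
\le Cn^{-\delta}\min\big\{\psi_\beta,\ t^{-\sigma(1+\delta)/2}\big\}.
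\end{equation}
So $u_n$ converges to a function $u$, uniformly on $[\tau,\infty)\times\overline\Omega$
for each $\tau>0$. In the same way, $E_tT_nu_0\to E_tu_0$ uniformly for each $t>0$.
By \eqref{contr} we may pass to the limit in $u_n(t+s)=\S(t)u_n(s)$. Thus
$u(t+s)=\S(t)u(s)$ for $s,t>0$, and $u$ is a solution in
$C((0,\infty),C_0^{b,u}(\Omega))$.

The map $T_n$ is odd, nondecreasing and $1$-Lipschitz. So (iii) and (vi) follow, in the
limit, from the corresponding facts for bounded initial values. Likewise
\begin{equation}\label{two}
|w(t)|\le E_t|u_0|,\qquad |w(t)|\le(\alpha t)^{-1/\alpha}
\qquad\text{for $w=u_n$ and for $w=u$.}
\end{equation}
The first bound and Lemma \ref{gauss} give (ii) and (iv). They also show that $u(t)$
and $E_tu_0$ lie in $C_0(\Omega)$.

Letting $\ell\to\infty$ in \eqref{cauchy}, we get
\[
|u(t)-u_0|\le|u_n(t)-T_nu_0|+Cn^{-\delta}\psi_\beta.
\]
For fixed $n$, the first term on the right tends to $0$ in
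$L^1_{\rm loc}(\overline\Omega)$ as $t\to0$, because $E_tT_nu_0\to T_nu_0$ there. The
function $\psi_\beta$ is locally bounded on $\overline\Omega\setminus\{0\}$. Since $n$
is arbitrary, (i) holds, even in $L^1_{\rm loc}(\overline\Omega\setminus\{0\})$.

\textbf{Uniqueness.} Let $w\in C((0,\infty),C_0(\Omega))$ be a solution that satisfies
(i) and is bounded in $\X$. Since $E_t$ is strongly continuous on $C_0(\Omega)$, Lemma
\ref{bounded} gives $w(t+s)=\S(t)w(s)$ for $s>0$. Hence
\[
|w(t+s)-u(t+s)|\le E_t|w(s)-u(s)|.
\]
The functions $|w(s)-u(s)|$ are bounded by a fixed multiple of $\psi_\gamma$. By (i),
they tend to $0$ almost everywhere along some sequence $s\to0$. Since $E_t\psi_\gamma$
is finite, dominated convergence gives $w(t)=u(t)$.

\textbf{Integral equation.} Let $w=u_n$ or $w=u$. Since $\int K_s(x,y)\,dy\le1$,
H\"older's inequality gives $(E_s|u_0|)^{1+\delta}\le E_s|u_0|^{1+\delta}$. So, by
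\eqref{two},
\[
|f(w(s))|=|w(s)|^{\alpha-\delta}\,|w(s)|^{1+\delta}
\le(\alpha s)^{\frac\delta\alpha-1}E_s|u_0|^{1+\delta}.
\]
Applying $E_{t-s}$, we obtain
\begin{equation}\label{dom}
|E_{t-s}f(w(s))|\le(\alpha s)^{\frac\delta\alpha-1}E_t|u_0|^{1+\delta},\qquad 0<s<t.
\end{equation}
By \eqref{power}, the supremum norm of the right side is integrable over $s\in(0,t)$.
The map $s\mapsto E_{t-s}f(u(s))$ is continuous from $(0,t)$ to $C_0(\Omega)$, so it is
integrable. Dominated convergence lets us pass to the limit in the integral equation
for $u_n$, and (v) follows. Finally, integrating \eqref{dom} in $s$ gives \eqref{rem}.
\end{proof}

The two definitions of $\S(t)$ agree on $\X\cap L^\infty(\Omega)$, since there
$T_nu_0=u_0$ for large $n$. By uniqueness, \eqref{scale} also holds for $\phi\in\X$.

\begin{proof}[\bf Proof of Theorem \ref{cont}]
Let $z_n=u_{0,n}-u_0$, $t\ge\tau$ and $0<s\le\tau/2$. We apply \eqref{contr} between the
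times $s$ and $t$, and \eqref{rem} at time $s$. This gives
\[
|\S(t)u_{0,n}-\S(t)u_0|\le E_{t-s}|E_sz_n|
+\delta^{-1}(\alpha s)^{\delta/\alpha}E_t\big(|u_{0,n}|^{1+\delta}+|u_0|^{1+\delta}\big).
\]
The same bound is trivially true for $|E_tz_n|$. Let $p=N/\gamma>1$. By H\"older's
inequality and \eqref{power}, the right side is at most
\[
C_\tau\big(\|E_sz_n\|_{L^p(\Omega)}+s^{\delta/\alpha}\big),
\]
where $C_\tau$ is independent of $n$, $s$, $t$ and $x$.

Fix $s$. For each $x$ we have $K_s(x,\cdot)\psi_\gamma\in L^1(\Omega)$, so
$E_sz_n(x)\to0$ by weak$^\star$ convergence. By Lemma \ref{gauss},
$|E_sz_n|\le C(s+|x|^2)^{-\sigma/2}$, and this function is in $L^p(\Omega)$ because
$p\sigma>N$. Hence $\|E_sz_n\|_{L^p(\Omega)}\to0$. We conclude by letting first
$n\to\infty$ and then $s\to0$.
\end{proof}

\section{Self-similar and linear asymptotic behavior}\label{s3}

In this section $\alpha\ge2/\sigma$. The two cases of Theorem \ref{super} are treated
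together.

\begin{proof}[\bf Proof of Theorem \ref{super}]
In both cases
$\Gamma_\lambda^\sigma[\U(\cdot)\phi]=\U(\cdot)D_\lambda^\sigma\phi$ for $\phi\in\X$,
by \eqref{scale} or by the scaling of $K_t$. We claim that, for every $\tau>0$,
\begin{equation}\label{shadow}
\lim_{\lambda\to\infty}\ \sup_{t\ge\tau}\,
\|\Gamma_\lambda^\sigma u(t)-\U(t)D_\lambda^\sigma u_0\|_\infty=0.
\end{equation}
If $\alpha=2/\sigma$, the difference is zero. If $\alpha>2/\sigma$, then by \eqref{rem}
and \eqref{power} its norm is
\[
\lambda^\sigma\|u(\lambda^2t)-E_{\lambda^2t}u_0\|_\infty
\le Ct^{-\sigma/2}(\lambda^2t)^{-\delta(\frac\sigma2-\frac1\alpha)},
\]
and the claim follows.

(i) For $\mu>0$ we have $D_\mu^\sigma\varphi=\lim_{\lambda\to\infty}
D_{\mu\lambda}^\sigma u_0=\varphi$. Hence $\Gamma_\mu^\sigma U=U$. The convergence
follows from \eqref{shadow} and Theorem \ref{cont}.

(ii) By \eqref{shadow} with $t=1$, the set $\Q(u_0)$ consists of the limits of
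$\U(1)D_\lambda^\sigma u_0$ along sequences $\lambda\to\infty$. The map $\U(1)$ is
continuous on the compact metric space $\Bs$, so these limits form the set
$\U(1)\Z(u_0)$. It is compact because $\Z(u_0)$ is closed.

(iii) By (ii), it is enough to find $U_0$ with $\Z(U_0)=\B$. Cutting off and mollifying
$\phi/\psi_\gamma$ shows that $C_c^\infty(\Omega)\cap\B$ is dense in $\Bs$. Let
$(\phi_j)_{j\ge1}$ list a countable dense subset of it, with each member repeated
infinitely often. Choose $R_j\ge j+1$ so that $\phi_j$ is supported in
$A_j=\{x\in\Omega:1/R_j<|x|<R_j\}$, and set
\[
\lambda_1=R_1,\qquad\lambda_{j+1}=\lambda_jR_jR_{j+1},\qquad
U_0=\sum_{j\ge1}D_{1/\lambda_j}^\sigma\phi_j.
\]
The $j$th term is supported in $\lambda_jA_j$. These sets are disjoint and move off to
infinity, so $U_0\in\B\cap C^\infty(\Omega)\cap C_0(\Omega)$. Moreover
$D_{\lambda_j}^\sigma U_0=\phi_j$ on $A_j$, and each compact subset of $\Omega$ lies in
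$A_j$ for large $j$. Every $\phi\in\B$ is the limit in $\Bs$ of a subsequence of
$(\phi_j)$, hence also of the corresponding subsequence of
$(D_{\lambda_j}^\sigma U_0)$.
\end{proof}

\section{Nonlinear asymptotic behavior}\label{s4}

We first construct the limiting profile, which is that of
\cite[Proposition 6.3]{MTW20}. For $A>0$, let $v_A(t)=\S(t)A$ be the solution with
constant initial value $A$.

\begin{proposition}\label{profile}
Let $\alpha>0$. As $A\to\infty$, the functions $v_A$ increase to a solution
$V(t,x)=t^{-1/\alpha}g(x/\sqrt t)$, with $g\in C_0^{b,u}(\Omega)$, uniformly on compact
subsets of $(0,\infty)\times\overline\Omega$. In the same sense,
$V=\lim_{\lambda\to\infty}\Gamma_\lambda^{2/\alpha}v_1$. For $0<\varepsilon<1$,
\[
\alpha^{-1/\alpha}E_11\le g\le(\alpha\varepsilon)^{-1/\alpha}E_{1-\varepsilon}1.
\]
\end{proposition}

\begin{proof}
By \eqref{onesided}, $v_A$ increases to a limit $V\le(\alpha t)^{-1/\alpha}$. For
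$s,t>0$,
\[
0\le\S(t)V(s)-v_A(t+s)\le E_t\big(V(s)-v_A(s)\big)\longrightarrow0
\]
pointwise as $A\to\infty$. So $V(t+s)=\S(t)V(s)$, and $V$ is a solution with values in
$C_0^{b,u}(\Omega)$. The convergence is locally uniform by Dini's theorem. By
\eqref{scale}, $\Gamma_\lambda^{2/\alpha}v_A=v_{\lambda^{2/\alpha}A}$. This gives both
$\Gamma_\lambda^{2/\alpha}V=V$ and $V=\lim\Gamma_\lambda^{2/\alpha}v_1$. With $g=V(1)$,
the upper bound follows from $g=\S(1-\varepsilon)V(\varepsilon)$ and \eqref{contr}.

For the lower bound, let $h(t)=(A^{-\alpha}+\alpha t)^{-1/\alpha}$ and
$z=hE_t1-v_A$. Since $h'=-f(h)$ and $0\le E_t1\le1$,
\[
z_t-\Delta z=f(v_A)-f(h)E_t1\le f(v_A)-f(hE_t1),
\]
which is negative where $z>0$. Also $z\le E_tA-v_A$, which tends to $0$ uniformly as
$t\to0$. Lemma \ref{mp} gives $z\le0$. Now take $t=1$ and let $A\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sub}]
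Let $\phi_\lambda=D_\lambda^{2/\alpha}u_0$. By \eqref{scale}, we must show that
$\S(1)\phi_\lambda\to g$ locally uniformly on $\overline\Omega$ as $\lambda\to\infty$.
Since $\phi_\lambda\ge0$, the function $\S(1)\phi_\lambda$ is, by construction, the
increasing limit of $\S(1)T_n\phi_\lambda$. Moreover
$\S(1)T_n\phi_\lambda\le v_n(1)\le g$. Hence \eqref{onesided} gives, for every $n$,
\begin{equation}\label{squeeze}
0\le g-\S(1)\phi_\lambda\le g-\S(1)T_n\phi_\lambda
\le\big(g-v_n(1)\big)+E_1(n-\phi_\lambda)_+.
\end{equation}
For $|y|\ge R_0/\lambda$ we have
$\phi_\lambda(y)\ge c_0\lambda^{2/\alpha-\sigma}\psi_\gamma(y)$, and $2/\alpha>\sigma$.
So $(n-\phi_\lambda)_+$, which is at most $n$, tends to $0$ almost everywhere as
$\lambda\to\infty$. For $|x|\le R$ we have $K_1(x,y)\le e^{R^2/4}e^{-|y|^2/8}$. By
dominated convergence, the last term of \eqref{squeeze} tends to $0$ uniformly for
$|x|\le R$. It remains to let $n\to\infty$ and use Proposition \ref{profile}.
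\end{proof}

\section{The whole space}\label{s5}

Theorems 1.14 and 1.16--1.19 of \cite{MTW20} restate the above results for
antisymmetric functions on $\R^N$. The norm and the weak$^\star$ topology used there
are carried over from $\X$ by $\phi\mapsto\widetilde\phi$, and the heat flow of
$\widetilde\phi$ is $\widetilde{E_t\phi}$; see \cite[Proposition 5.1]{MTW16}.

An antisymmetric solution on $\R^N$ restricts to a solution on $\Omega$. Conversely,
our solutions satisfy $u(t+s)=\S(t)u(s)$ with $u(s)$ bounded. By the construction in
the appendix, $\widetilde u$ is therefore a classical solution on $\R^N$ for $t>0$. So
all the statements transfer by reflection, and only three points need comment. First,
$\widetilde u(t)\to\widetilde u_0$ in $L^1_{\rm loc}(\R^N\setminus\{0\})$, because (i)
was proved in $L^1_{\rm loc}(\overline\Omega\setminus\{0\})$. Second, (iii) implies
$|\widetilde u(t)-\widetilde v(t)|\le G_t\star|\widetilde u_0-\widetilde v_0|$, because
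$K_t(x,y)\le G_t(x-y)$. Third, $\widetilde U_0\in C^\infty(\R^N)$, because $U_0$ is a
locally finite sum of functions in $C_c^\infty(\Omega)$.

\section{Appendix}

We record the form of the maximum principle that we use, and deduce Lemma
\ref{bounded} from it.

\begin{lemma}\label{mp}
Let $z$ be continuous and bounded above on $(0,T]\times\overline\Omega$, and of class
$C^{1,2}$ in $(0,T]\times\Omega$. Suppose that $z\le0$ for $x\in\partial\Omega$, that
$\limsup_{t\to0}\sup_xz(t,x)\le0$, and that $z_t\le\Delta z$ wherever $z>0$. Then
$z\le0$.
\end{lemma}

\begin{proof}
For $\eta>0$, the function $z_\eta=z-\eta(1+|x|^2+(2N+1)t)$ is negative for small $t$,
for large $|x|$, and for $x\in\partial\Omega$. If it were positive somewhere, it would
attain a positive maximum in $(0,T]\times\Omega$. At that point
$(\partial_t-\Delta)z_\eta\ge0$. But $z>0$ there, so
$(\partial_t-\Delta)z_\eta\le-\eta$, a contradiction. Now let $\eta\to0$.
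\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{bounded}]
Let $u$ and $v$ be bounded solutions on $(0,T]$ such that $u(t)-E_t\phi$ and
$v(t)-E_t\chi$ tend uniformly to $0$ as $t\to0$. Set $z=u-v-E_t(\phi-\chi)_+$. Then
$z\le(u-E_t\phi)-(v-E_t\chi)$, which tends uniformly to $0$ as $t\to0$. Where $z>0$ we
have $u>v$, and so $z_t-\Delta z=f(v)-f(u)<0$. Lemma \ref{mp} gives the first
inequality of \eqref{onesided}. This implies uniqueness and the bound
$|u|\le\|\phi\|_\infty$. The second inequality is Lemma \ref{mp} for
$z=\pm u-(\alpha t)^{-1/\alpha}$, since $(\alpha t)^{-1/\alpha}$ solves $h'=-f(h)$.

For existence we use the classical local theory on $\R^N$; see for instance \cite{QS}.
Since $f\in C^1(\R)$, the Picard iterates for
\[
w(t)=G_t\star\widetilde\phi-\int_0^tG_{t-s}\star f(w(s))\,ds
\]
converge in $L^\infty((0,T)\times\R^N)$, for some $T>0$ depending only on $\alpha$ and
on a bound for $\|\phi\|_\infty$. For $t>0$ the limit is a classical solution, and it is
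continuous in $t$ with values in the bounded uniformly continuous functions. Since $f$
is odd, every iterate is odd in each of $x_1,\dots,x_m$. So the restriction $u$ of the
limit to $\overline\Omega$ vanishes on $\partial\Omega$ and satisfies \eqref{duhamel}.
In particular $\|u(t)-E_t\phi\|_\infty=O(t)$. The bound $|u|\le\|\phi\|_\infty$ allows
the construction to be repeated with a fixed time step, so $u$ is global.
\end{proof}

\end{document}
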